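\documentclass[a4paper,10pt,twoside]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\def\lra{\longrightarrow}
\def\sA{\mathscr{A}}
\def\bbC{\mathbb{C}}\def\bbF{\mathbb{F}}\def\bbR{\mathbb{R}}\def\bbT{\mathbb{T}}\def\bbZ{\mathbb{Z}}
\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cM{\mathcal{M}}\def\fJ{\mathfrak{J}}
\def\bfG{\mathbf{G}}\def\bfT{\mathbf{T}}\def\bfq{\mathbf{q}}
\def\hG{\widehat{\mathbf{G}}}\def\hT{\widehat{\mathbf{T}}}\def\hB{\widehat{\mathcal{B}}}
\def\lan{\langle}\def\ran{\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}

\newtheorem{cnt}[subsubsection]{$\!\!$}
\newenvironment{Th}{\begin{cnt}{\bf Theorem.}}{\end{cnt}}
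\newenvironment{Prop}{\begin{cnt}{\bf Proposition.}}{\end{cnt}}
\newenvironment{Lem}{\begin{cnt}{\bf Lemma.}}{\end{cnt}}
\newenvironment{Cor}{\begin{cnt}{\bf Corollary.}}{\end{cnt}}
\newenvironment{Rem}{\begin{cnt}\rm{\bf Remark.}}{\end{cnt}}
\newenvironment{Ex}{\begin{cnt}\rm{\bf Example.}}{\end{cnt}}
\newenvironment{Pt}{\begin{cnt}\rm}{\end{cnt}}
\newtheorem{cntS}[subsection]{$\!\!$}
\newenvironment{ThS}{\begin{cntS}{\bf Theorem.}}{\end{cntS}}
\newenvironment{PtS}{\begin{cntS}\rm}{\end{cntS}}

\title{\textbf{Mod $p$ Hecke algebras\\ and the $K$-theory of the dual flag variety:\\ the case of a reductive group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\bfG$ be a connected split reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and let $\cH^{(1)}$ be its pro-$p$ Iwahori-Hecke algebra over $\overline{\bbF}_p$. We show that every simple $\cH^{(1)}$-module is a quotient of a central reduction of the equivariant $K$-theory of the flag variety of the dual group $\hG$, for an action built from affine Demazure operators. The supersingular modules are exactly those which lie over the Coxeter elements of $\hG$. There is no hypothesis on $p$ or on the root datum. With subquotients in place of quotients, the result extends to non-split groups. This generalizes a theorem of P\'epin and Schmidt on the supersingular modules of $GL_2$.
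\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field $\bbF_q$ has characteristic $p$. Let $\bfG$ be a connected split reductive $F$-group, $\hG$ its dual group and $\hB$ the flag variety of $\hG$. The complex Iwahori-Hecke algebra of $\bfG(F)$ acts on the equivariant $K$-group $K^{\hG}(\hB)_{\bbC}$, with its center acting as the representation ring $R(\hG)_{\bbC}$. This action underlies the classification of simple modules by Kazhdan-Lusztig \cite{KL87} and Ginzburg \cite{CG97}. It is defined through the Bernstein presentation, in which $q$ has to be invertible.

\vskip5pt

Over $k=\overline{\bbF}_q$ one has $q=0$, and the relevant object is Vign\'eras' pro-$p$ Iwahori-Hecke algebra $\cH^{(1)}_k$ \cite{V05,V16}. It is a product of components $\cH^{\gamma}_k$, one for each Weyl orbit $\gamma$ of characters of the finite torus. For $\bfG=GL_2$, P\'epin and Schmidt \cite{PS19} found its supersingular modules in the equivariant cohomology of $\hB$. If $|\gamma|=1$, these modules are central reductions of $K^{\hG}(\hB)_k$. If $|\gamma|=2$ and $p$ is odd, they occur with multiplicity four in reductions of a localized Chow group of $\hB\times\gamma$. An extension to the $n$-dimensional supersingular modules of $GL_n$ is announced in \cite{PS19}, see also the report \cite{Sch}; to our knowledge the announced article has not appeared. The same authors later obtained all simple modules for $GL_2$ by replacing $\hG$ with its Vinberg monoid \cite{PS23}. For split $\bfG$, Schmidt \cite{Sch26} has described the Bernstein subalgebra and the center by means of this monoid, leaving open the construction of the corresponding representation already for $GL_n$. A model of the regular representation of the Iwahori component on the affine flag variety of $\bfG$ is given in \cite{Sch15}.

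\vskip5pt

In this article we treat all groups $\bfG$, all primes $p$, all components and all simple modules. We use only the ordinary equivariant $K$-theory of $\hB$.

\vskip5pt

We begin with the generic Iwahori-Hecke algebra $\cH(\bfq)$. The group $K^{\hG}(\hB)$ has a basis of line bundles, indexed by the cocharacter lattice $\Lambda$, and the Iwahori-Weyl group permutes this basis through its \emph{affine} action on $\Lambda$. The associated Demazure operators give an $R(\hG)[\bfq]$-linear representation of $\cH(\bfq)$. After any specialization of $\bfq$, it is faithful and identifies the center with the representation ring (Theorem \ref{thmIw}). For $GL_2$ it is the representation of \cite{PS19}. At $\bfq=0$, the supersingular central characters turn out to be the traces at the elements of $\hG$ which lift a Coxeter element (Theorem \ref{thmCox}).

\vskip5pt

To reach the other components, we embed each of them into a matrix algebra over the Iwahori-Hecke algebra of $\bfG$ itself (Theorem \ref{thmTw}). The embedding is given by one explicit formula, which does not involve $q^{-1}$. From it we obtain, for each character $\psi$ of the finite pro-$p$ Hecke algebra, a representation
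$$
\sA_\psi:\cH^{(1)}_k\lra\End_{R(\hG)_k}\big(K^{\hG}(\hB)_k\big)
$$
which maps the center onto $R(\hG)_k$. Our main result is that \emph{every simple $\cH^{(1)}_k$-module is a quotient of a central reduction of one of the $\sA_\psi$} (Theorem \ref{thmMain}). Taking a direct sum, we get a faithful representation of $\cH^{\gamma}_k$ on $K^{\hG}(\hB\times\gamma)_k$. Its rank is the smallest possible, and it identifies the base ring $K^{\hG}(\gamma)_k$ with the normalization of the center (Theorem \ref{thmGamma}). We also decompose its supersingular reductions explicitly (Proposition \ref{propSS}). For $GL_n$, each copy of $\hB$ contributes $(n-1)!$ supersingular modules of dimension $n$.

\vskip5pt

The last section deals with non-split groups. There we use the dual group of the relative root datum, and we obtain the simple modules as subquotients (Theorem \ref{thmNS}). We do not construct a correspondence with Galois representations.

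\vskip5pt

Several ingredients come from elsewhere. The affine Demazure operators are the operators of level one from the theory of nonsymmetric Macdonald polynomials, with the loop parameter set to $1$. In that theory, their relation to affine Demazure characters is due to Sanderson and Ion \cite{I03}, and the identification of the polynomial representation with a parabolic module is due to Knop and Ion \cite{I08}. Parts (i) and (iii) of Theorem \ref{thmIw} are variants of these results. The matrix embedding combines the alcove walks of Ram and G\"ortz \cite{G07} with Lusztig's periodic module \cite{L80}. For invertible $q$ and type $A$, a description of the components as matrix algebras is known, see e.g.\ \cite{Cu15}. Finally, the central subalgebra $Z^\circ$ and its role as the endomorphism ring of a universal module are due to Ollivier \cite{O14}.

\vskip5pt

{\it Notation:} We fix a uniformizer $\varpi$ of the ring of integers $o_F$ and put $k=\overline{\bbF}_q$. Except in section \ref{secNS}, $\bfG$ is a split connected reductive group over $o_F$ with split maximal torus $\bfT$, and $\bbT:=\bfT(\bbF_q)$. We put $R_0:=\bbZ[\frac{1}{q-1},\mu_{q-1}]$ and fix a homomorphism $R_0\to k$. It identifies $\mu_{q-1}$ with $\bbF_q^\times$, so that $\bbF_q^\times$-valued characters can be viewed as $R_0^\times$-valued. Coefficient rings are commutative, a subscript denotes extension of scalars, and modules are left modules.

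\section{The pro-$p$-Iwahori-Hecke algebra}

\subsection{Weyl groups and cocharacters}

\begin{Pt}\label{weyl}
Let $\Lambda=X_*(\bfT)$, and let $\Phi\supset\Phi^+\supset\Delta$ be the sets of roots, positive roots and simple roots. Let $\Lambda^+$ be the monoid of dominant cocharacters and $W_0$ the Weyl group, with longest element $w_0$. The group $W=\Lambda\rtimes W_0$ acts faithfully on $\Lambda\otimes\bbR$ by affine maps. We write $t_\lambda$ for the translation by $\lambda$, and $\bar w\in W_0$ for the linear part of $w\in W$.

An affine root is a function $a=\alpha+m$ on $\Lambda\otimes\bbR$ with $\alpha\in\Phi$ and $m\in\bbZ$. We set
$$
\bar a=\alpha,\qquad a^\vee=\alpha^\vee,\qquad s_a(\lambda)=\lambda-a(\lambda)a^\vee,\qquad wa=a\circ w^{-1}.
$$
We write $a>0$ if $a$ is positive on the alcove $C=\{0<\alpha<1 \text{ for all }\alpha\in\Phi^+\}$. The set $\Delta_{\aff}$ of simple affine roots consists of $\Delta$ and of the $1-\beta$, where $\beta$ is the highest root of an irreducible component of $\Phi$. For $\Sigma\subset\Delta_{\aff}$, let $W_\Sigma$ be generated by the $s_a$, $a\in\Sigma$. Then $W=W_{\aff}\rtimes\Omega$, where $W_{\aff}=W_{\Delta_{\aff}}$ and $\Omega$ is the stabilizer of $C$.

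The length $\ell(w)$ is the cardinality of $\Inv(w)=\{b>0: wb<0\}$. For a reduced expression $w=\omega s_{a_r}\cdots s_{a_1}$ with $\omega\in\Omega$, one has
\begin{equation}\label{inv}
\Inv(w)=\{s_{a_1}\cdots s_{a_{j-1}}a_j:\ 1\leq j\leq r\}.
\end{equation}
We put $\ell(\lambda):=\ell(t_\lambda)=\sum_{\alpha\in\Phi^+}|\alpha(\lambda)|$ and $\Lambda_0:=\{\lambda:\ell(\lambda)=0\}$.

Let $W^0=\{w\in W: w\alpha>0\text{ for all }\alpha\in\Phi^+\}$ be the set of minimal representatives of $W/W_0$. For $\lambda\in\Lambda$, let $m_\lambda$ be the element of $W^0$ with $m_\lambda(0)=\lambda$. Finally, let
$$
d(\lambda):=\#\{b>0: b(\lambda)<0\}=\sum_{\alpha\in\Phi^+}\Big(\big|\alpha(\lambda)-\tfrac12\big|-\tfrac12\Big).
$$
\end{Pt}

\begin{Lem}\label{lemd}
Let $\lambda\in\Lambda$, $a\in\Delta_{\aff}$ and $w\in W$.
\begin{enumerate}[(i)]
\item The function $d$ is convex and $\Omega$-invariant. One has $d(\lambda)\leq\ell(\lambda)$, with equality if and only if $\lambda$ is antidominant.
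\item $d(s_a\lambda)=d(\lambda)+\sgn a(\lambda)$.
\item $d(w\lambda)\leq d(\lambda)+\ell(w)$, with equality if and only if $b(\lambda)>0$ for all $b\in\Inv(w)$.
\item $\ell(m_\lambda)=d(\lambda)$. If $w\in W^0$ and $\lambda$ is antidominant, then $wt_\lambda\in W^0$ and $\ell(wt_\lambda)=\ell(w)+\ell(\lambda)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) is read off from the two expressions for $d$. Part (ii) holds because $s_a$ permutes the positive affine roots other than $a$, and (iii) follows from (ii) and \eqref{inv}.

If $w\in W^0$, each $b\in\Inv(w)$ has the form $m-\alpha$ with $\alpha\in\Phi^+$ and $m\geq1$. So $b$ is positive at every antidominant $\lambda$, and $d(w\lambda)=\ell(\lambda)+\ell(w)$ for such $\lambda$. The case $\lambda=0$ gives the first assertion of (iv). In general we get $\ell(m_{w\lambda})=\ell(\lambda)+\ell(w)\geq\ell(wt_\lambda)$, which forces $wt_\lambda=m_{w\lambda}$.
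\end{proof}

\begin{Lem}\label{lemsep}
Let $w\in W$ and let $Y\subset W\setminus\{w\}$ be finite. There is $\lambda\in\Lambda$ such that $d(w\lambda)=d(\lambda)+\ell(w)$ and $y\lambda\neq w\lambda$ for all $y\in Y$.
\end{Lem}
\begin{proof}
Let $c\in C$. For $b\in\Inv(w)$ we have $b(c)>0>b(w^{-1}c)$, hence $\bar b(c-w^{-1}c)>0$. So the region where all $b\in\Inv(w)$ are positive contains arbitrarily large balls. Its lattice points therefore cannot be covered by the finitely many proper affine subspaces $\{y\lambda=w\lambda\}$. We conclude by \ref{lemd}(iii).
\end{proof}

\subsection{Presentations and component algebras}

The facts in this subsection and the next one are taken from \cite{V05,V06,V14,V16}.

\begin{Pt}
The generic Iwahori-Hecke algebra $\cH(\bfq)$ has a $\bbZ[\bfq]$-basis $(T_w)_{w\in W}$. Its relations are $T_wT_{w'}=T_{ww'}$ if $\ell(ww')=\ell(w)+\ell(w')$, and $T_{s_a}^2=\bfq+(\bfq-1)T_{s_a}$ for $a\in\Delta_{\aff}$. For a $\bbZ[\bfq]$-algebra $R$ we write $\cH_R$ for its base change, and $\cH_{0,R}$ for the span of the $T_w$ with $w\in W_0$. An $R_0$-algebra is viewed as a $\bbZ[\bfq]$-algebra through $\bfq\mapsto q$.
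\end{Pt}

\begin{Pt}\label{prop}
Let $\mathbf{N}$ be the normalizer of $\bfT$, and let $W^{(1)}$ be the quotient of $\mathbf{N}(F)$ by the pro-$p$ Sylow subgroup of $\bfT(o_F)$. It is an extension of $W$ by $\bbT$. A superscript $(1)$ denotes the inverse image of a subset of $W$, and $\hat w$ denotes a lift of $w\in W$. The lifts $t_\lambda:=\lambda(\varpi^{-1})$ give
$$
W^{(1)}=\Lambda\rtimes W_0^{(1)},\qquad W_0^{(1)}=\mathbf{N}(\bbF_q).
$$
For $\alpha\in\Phi$, let $n_\alpha\in W_0^{(1)}$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under a root homomorphism $SL_2\to\bfG$ for $\alpha$. For $a=\alpha+m$, the element $n_a:=t_{-m\alpha^\vee}n_\alpha$ lifts $s_a$, and $n_a^2=a^\vee(-1)$. The $n_\alpha$ with $\alpha\in\Delta$ satisfy the braid relations, and so define lifts $n_w$ of all $w\in W_0$. Let $S^{(1)}$ be the set of all lifts of the $s_a$, $a\in\Delta_{\aff}$.

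For an $R_0$-algebra $R$, the pro-$p$ Iwahori-Hecke algebra $\cH^{(1)}_R$ attached to $C$ has a basis $(T_w)_{w\in W^{(1)}}$, with $T_wT_{w'}=T_{ww'}$ whenever the lengths add. We write $t$ for $T_t$ if $t\in\bbT$. The quadratic relations are
\begin{equation}\label{quad}
T_n^2=qn^2+c_nT_n\quad(n\in S^{(1)}),
\end{equation}
where $c_{n_a}=\sum_{z\in\bbF_q^\times}a^\vee(z)\in\bbZ[\bbT]$ and
\begin{equation}\label{cn}
c_{tn}=tc_n\quad(t\in\bbT),\qquad c_{wnw^{-1}}=wc_nw^{-1}\quad(w\in W^{(1)},\ wnw^{-1}\in S^{(1)}).
\end{equation}
We denote by $\cH^{(1)}_{\Sigma,R}$, $\cH^{(1)}_{0,R}$ and $\cH^{(1)}_{\aff,R}$ the subalgebras spanned by the $T_w$ with $w$ in $W^{(1)}_\Sigma$, $W_0^{(1)}$ and $W^{(1)}_{\aff}$. By Matsumoto's theorem, $\cH_R^{(1)}$ is generated by $R[\Omega^{(1)}]$ and the $T_n$, subject to the relations $T_\omega T_nT_\omega^{-1}=T_{\omega n\omega^{-1}}$ and to the relations which hold in the subalgebras $\cH^{(1)}_{\Sigma,R}$ with $W_\Sigma$ finite.
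\end{Pt}

\begin{Pt}
Let $\bbT^\vee$ be the character group of $\bbT$, and let $\varepsilon_\chi\in R_0[\bbT]$ be the idempotent of $\chi\in\bbT^\vee$. For an orbit $\gamma\in\bbT^\vee/W_0$, the idempotent $\varepsilon_\gamma=\sum_{\chi\in\gamma}\varepsilon_\chi$ is central. Thus $\cH_R^{(1)}$ is the product of the \emph{components} $\cH^\gamma_R:=\cH^{(1)}_R\varepsilon_\gamma$.
\end{Pt}

\subsection{Bernstein elements and the center}

\begin{Pt}\label{bern}
Write $T_\lambda$ for $T_{t_\lambda}$. For $w\in W$, and for $\lambda=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2\in\Lambda^+$, set
$$
T_w^*:=\bfq^{\ell(w)}T_{w^{-1}}^{-1},\qquad E(\lambda):=\bfq^{\frac12(\ell(\lambda)-\ell(\lambda_1)+\ell(\lambda_2))}\,T_{\lambda_1}T_{\lambda_2}^{-1}.
$$
These elements lie in $\cH(\bfq)$. They differ from $T_w$ and $T_\lambda$ respectively by combinations of basis elements of smaller length. One has $T_{s_a}^*=T_{s_a}-(\bfq-1)$, and $T_w^*T_{w'}^*=T^*_{ww'}$ whenever the lengths add. If $\lambda$ is antidominant, then $E(\lambda)=T^*_\lambda$. Moreover
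\begin{equation}\label{product}
E(\lambda)E(\lambda')=\bfq^{\frac12(\ell(\lambda)+\ell(\lambda')-\ell(\lambda+\lambda'))}E(\lambda+\lambda'),
\end{equation}
and the elements $z_\mu:=\sum_{\lambda\in W_0\mu}E(\lambda)$, $\mu\in\Lambda^+$, are central.

With $q$ in place of $\bfq$, the same formulas define elements $T_w^*$, $E^{(1)}(\lambda)$ and $z_\mu^{(1)}$ of $\cH^{(1)}_{R_0}$. They have the same properties, now with $T_n^*=T_n-c_n$. The sum of the $E^{(1)}(\lambda)t$ over any $W_0$-orbit in $\Lambda\times\bbT$ is central.
\end{Pt}

\begin{Pt}\label{Zcirc}
At $\bfq=0$, the product \eqref{product} vanishes unless $\lambda$ and $\lambda'$ lie in a common closed Weyl chamber. Hence $z_\mu z_{\mu'}=z_{\mu+\mu'}$. Following \cite{O14}, let
$$
Z^\circ:=\bigoplus_{\mu\in\Lambda^+}kz_\mu^{(1)}\simeq k[\Lambda^+],\qquad \fJ:=\bigoplus_{\mu\in\Lambda^+\setminus\Lambda_0}kz^{(1)}_\mu .
$$
Then $Z^\circ$ is a central subalgebra of $\cH^{(1)}_k$, and $\fJ$ is an ideal with $Z^\circ/\fJ=k[\Lambda_0]$. A character of $Z^\circ$, or a simple $\cH_k^{(1)}$-module, is called \emph{supersingular} if it is killed by $\fJ$.
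\end{Pt}

\section{The Iwahori case and dual equivariant $K$-theory}\label{secIw}

\subsection{Recollections from equivariant $K$-theory}

\begin{Pt}
Let $\hG$ be the dual group over $k$. Its maximal torus $\hT$ has character group $\Lambda$, and its roots are the $\alpha^\vee$. The classes $e^\lambda$ of the equivariant line bundles on $\hB$ give identifications
$$
\cK:=K^{\hG}(\hB)=\bbZ[\Lambda],\qquad R(\hG)=K^{\hG}({\rm pt})=\bbZ[\Lambda]^{W_0}.
$$
The orbit sums $\sym_\mu=\sum_{\lambda\in W_0\mu}e^\lambda$, $\mu\in\Lambda^+$, form a basis of $R(\hG)$. Hence $R(\hG)_R=R[\Lambda]^{W_0}$ for every ring $R$.

The ring $R(\hG)_k$ is a normal domain of finite type over $k$, and $\cK_k$ is a finite torsion-free module of rank $|W_0|$ over it. This module is free if the derived group of $\hG$ is simply connected \cite{St75}. For an $R(\hG)_k$-module $M$ and a character $\theta:R(\hG)_k\to k$, we call $M_\theta:=M\otimes_{R(\hG)_k,\theta}k$ a \emph{central reduction} of $M$.
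\end{Pt}

\begin{Pt}
We let $W$ act on $\cK$ by $w(e^\lambda):=e^{w\lambda}$. So $t_\lambda$ acts as the tensor product with a line bundle, and
\begin{equation}\label{semilin}
w(fg)=\bar w(f)\,w(g)\qquad(f,g\in\cK).
\end{equation}
In particular, the action is $R(\hG)$-linear. For $a\in\Delta_{\aff}$, define $R(\hG)[\bfq]$-linear operators on $\cK[\bfq]$ by
$$
\mathscr{D}_a(f):=\bfq\,s_a(f)+(\bfq-1)\frac{f-s_a(f)}{1-e^{a^\vee}},\qquad \pi_a(f):=\frac{f-e^{-a^\vee}s_a(f)}{1-e^{-a^\vee}}.
$$
The element $\pi_a(f)$ is fixed by $s_a$, and $\pi_a=\mathscr{D}_a+1$ at $\bfq=0$. For $a\in\Delta$, the $\pi_a$ are the operators of Demazure \cite{D74}, and the $\mathscr{D}_a$ are those of Lusztig \cite{L85}, who proved that they satisfy the braid and quadratic relations of the finite Hecke algebra.
\end{Pt}

\subsection{The extended Demazure representation $\sA(\bfq)$}

\begin{Th}\label{thmIw}
\begin{enumerate}[(i)]
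\item There is a homomorphism of $\bbZ[\bfq]$-algebras
$$
\sA(\bfq):\cH(\bfq)\lra\End_{R(\hG)[\bfq]}\big(K^{\hG}(\hB)[\bfq]\big)
$$
with $T_{s_a}\mapsto\mathscr{D}_a$ for $a\in\Delta_{\aff}$ and $T_\omega\mapsto\omega$ for $\omega\in\Omega$.
\end{enumerate}
Its base change $\sA_R$ to any $\bbZ[\bfq]$-algebra $R$ has the following properties.
\begin{enumerate}[(i),start=2]
\item It is injective.
\item The map $h\otimes1\mapsto h\cdot1$ is an isomorphism $\cH_R\otimes_{\cH_{0,R}}R\to\cK_R$, where $T_{s_\alpha}$ acts on $R$ by $\bfq$.
\item Each central element $z$ acts as multiplication by an element $\delta(z)\in R(\hG)_R$, and $\delta$ is an isomorphism from the center of $\cH_R$ onto $R(\hG)_R$.
\end{enumerate}
\end{Th}
\begin{proof}[Proof of (i)]
Let $L$ be the fraction field of $\bbZ[\bfq][\Lambda]$. Form the twisted group algebra $L\rtimes W$, with $W$ acting on the coefficients through $W_0$. By \eqref{semilin} it acts on $L$, and we may view $\mathscr{D}_a$ as one of its elements. Clearly $\omega\mathscr{D}_a\omega^{-1}=\mathscr{D}_{\omega a}$.

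Each quadratic or braid relation is an identity in $L\rtimes W_\Sigma$, for some $\Sigma$ with $W_\Sigma$ finite. Taking linear parts identifies $W_\Sigma$ with the Weyl group of the finite root system with basis $(a^\vee)_{a\in\Sigma}$, and the $\mathscr{D}_a$, $a\in\Sigma$, with Lusztig's elements for this root system. His relations hold in the twisted group algebra, by linear independence of field automorphisms. They involve only the root lattice, so they hold in $L\rtimes W_\Sigma$. This proves (i). The other parts are proved in the next two subsections.
\end{proof}

\begin{Rem}
For $GL_2$, the operator $\mathscr{D}_\alpha$ is the operator $-D_s(\bfq)$ of \cite{PS19}, and the generator $t_{(1,0)}s_\alpha$ of $\Omega$ acts by $e^{(1,0)}s_\alpha$. So we recover the representation constructed there. We make no uniqueness claim in general: conjugation by any $R(\hG)[\bfq]$-linear automorphism which commutes with the finite Hecke algebra changes neither the restriction to that algebra nor the restriction to the center.
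\end{Rem}

\subsection{Faithfulness of $\sA(\bfq)$}

Let $\cK_{<r}$ be the span of the $e^\lambda$ with $d(\lambda)<r$, over the coefficient ring under consideration. To leading order, $T_w$ acts like $w$.

\begin{Lem}\label{lead}
For all $w\in W$ and $\lambda\in\Lambda$, one has $T_w\cdot e^\lambda\equiv e^{w\lambda}$ modulo $\cK_{<d(\lambda)+\ell(w)}$.
\end{Lem}
\begin{proof}
This is clear for $w\in\Omega$. Let $w=s_a$ and $m=a(\lambda)$. If $m>0$, then
$$
\mathscr{D}_a(e^\lambda)=e^{s_a\lambda}+(1-\bfq)\sum_{j=1}^{m-1}e^{\lambda-ja^\vee}.
$$
Here $d(s_a\lambda)=d(\lambda)+1$. By convexity, $d<d(\lambda)+1$ at the interior points of the segment $[\lambda,s_a\lambda]$. If $m\leq0$, then $\mathscr{D}_a(e^\lambda)-e^{s_a\lambda}$ is supported on this segment, on which $d\leq d(\lambda)$. This proves the lemma for $s_a$, and shows that $\mathscr{D}_a\cK_{<r}\subset\cK_{<r+1}$. The general case follows by induction on $\ell(w)$, using \ref{lemd}(iii).
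\end{proof}

\begin{proof}[Proof of \ref{thmIw}(ii) and (iii)]
Let $h=\sum h_yT_y\neq0$, and choose $w$ of maximal length with $h_w\neq0$. Take $\lambda$ as in \ref{lemsep}, where $Y$ is the rest of the support of $h$. By \ref{lead}, the coefficient of $e^{w\lambda}$ in $h\cdot e^\lambda$ is $h_w$. This proves (ii).

The map in (iii) is defined, since $\mathscr{D}_\alpha(1)=\bfq$ for $\alpha\in\Delta$. Its source has the basis $(T_{m_\lambda}\otimes1)_{\lambda\in\Lambda}$. By \ref{lead} and \ref{lemd}(iv), $T_{m_\lambda}\cdot1\equiv e^\lambda$ modulo $\cK_{<d(\lambda)}$. So the map is bijective.
\end{proof}

\subsection{The morphism from the center of $\cH(\bfq)$ to $R(\hG)[\bfq]$}

\begin{proof}[Proof of \ref{thmIw}(iv)]
For $\alpha\in\Delta$ and $f\in\cK_R$ one has
$$
(1-e^{\alpha^\vee})(\mathscr{D}_\alpha f-\bfq f)=(1-\bfq e^{\alpha^\vee})(s_\alpha f-f),
$$
and $1-\bfq e^{\alpha^\vee}$ is not a zero divisor in $R[\Lambda]$. If $z$ is central, then every $\mathscr{D}_\alpha$ acts by $\bfq$ on $\delta(z):=z\cdot1$. Hence $\delta(z)\in R(\hG)_R$. Since $1$ generates the module $\cK_R$, the element $z$ acts as multiplication by $\delta(z)$. The homomorphism $\delta$ is injective by (ii).

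Let $\mu\in\Lambda^+$. By \ref{bern}, \ref{lead} and \ref{lemd}(i),
\begin{equation}\label{leadz}
\delta(z_\mu)\equiv\sum_{\lambda\in W_0\mu}e^\lambda\equiv e^{w_0\mu}\quad\text{modulo }\cK_{<\ell(\mu)}.
\end{equation}
As $d(w_0\mu')=\ell(\mu')$ for all $\mu'\in\Lambda^+$, the invariant element $\delta(z_\mu)-\sym_\mu$ is a combination of the $\sym_{\mu'}$ with $\ell(\mu')<\ell(\mu)$. So the $\delta(z_\mu)$ form a basis of $R(\hG)_R$.
\end{proof}

\begin{Prop}\label{propE}
Let $\bfq=0$. Then $E(\lambda)\cdot1=0$ in $\cK$ unless $\lambda$ is antidominant. Consequently, if $\mu\in\Lambda^+$ and $t_{w_0\mu}=s_{a_1}\cdots s_{a_r}\omega$ is a reduced expression, then
$$
\delta(z_\mu)=T^*_{w_0\mu}\cdot1=\pi_{a_1}\cdots\pi_{a_r}(e^{\omega(0)}).
$$
\end{Prop}
\begin{proof}
Let $\lambda'$ be antidominant and regular, and put $f=E(\lambda')\cdot1=T^*_{\lambda'}\cdot1$. By \ref{lead}, $f\neq0$. For $\alpha\in\Delta$ we have $\ell(s_\alpha t_{\lambda'})<\ell(t_{\lambda'})$, so $f$ lies in the image of $\pi_\alpha$. Hence $f\in R(\hG)$. If $\lambda$ is not antidominant, then $E(\lambda)E(\lambda')=0$, and therefore $f\,(E(\lambda)\cdot1)=0$. Since $\cK$ is a domain, $E(\lambda)\cdot 1=0$.
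\end{proof}

Thus $\delta(z_\mu)$ is an affine Demazure character of level one. The relation $z_\mu z_{\mu'}=z_{\mu+\mu'}$ corresponds to the factorization of such characters found by Fourier and Littelmann \cite{FL06}.

\subsection{Supersingular characters and Coxeter elements}

From now on we identify $Z^\circ$ with $R(\hG)_k$ through $z^{(1)}_\mu\mapsto\delta(z_\mu)$. For $g\in\hG(k)$, let $\theta_g:R(\hG)_k\to k$ be the trace at $g$. Fix a Coxeter element $c$ of $W_0$, that is, a product of all the $s_\alpha$, $\alpha\in\Delta$, in some order.

\begin{Th}\label{thmCox}
A character $\theta$ of $R(\hG)_k$ is supersingular if and only if $\theta=\theta_g$ for an element $g$ of the normalizer of $\hT$ which lifts $c$.
\end{Th}
\begin{proof}
Let $\mu\in\Lambda^+\setminus\Lambda_0$, and let $f=\delta(z_\mu)\in\bbZ[\Lambda]^{W_0}$, taken at $\bfq=0$. It is an integral combination of characters of Weyl modules, so it is a class function on the split form of $\hG$ over $\bbZ$. We claim that it vanishes on the scheme of lifts of $c$. This scheme is isomorphic to a split torus over $\bbZ$, so it is enough to consider a complex point $g$. Since $\delta(z_{m\mu})=f^m$, we may assume that $\mu\in\bbZ\Phi^\vee+\Lambda_0$.

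By a theorem of Kostant \cite[\S8]{Ko59}, see also \cite{Pr14}, the element $g$ is regular semisimple, and the order of its image in each simple factor of the adjoint group is the Coxeter number of that factor. Let $x\in\hT(\bbC)$ be conjugate to $g$, and let $\rho$ be the half sum of the positive coroots. Define a linear form $\phi$ on $\cK$ by Weyl's formula
$$
\phi(e^\lambda)=\frac{\sum_{w\in W_0}(-1)^{\ell(w)}e^{w(\lambda+\rho)-\rho}(x)}{\prod_{\alpha\in\Phi^+}(1-e^{-\alpha^\vee}(x))}.
$$
By \cite{D74}, $\phi$ is the Demazure operator of $w_0$ followed by evaluation at $x$. Hence $\phi(f)=f(g)$, and $\phi\circ\pi_\alpha=\phi$ for $\alpha\in\Delta$.

Now let $a=1-\beta\in\Delta_{\aff}\setminus\Delta$, and let $\mathsf h=1+\beta(\rho)$ be the Coxeter number of the corresponding component. Then
$$
s_a\lambda+\rho=s_\beta(\lambda+\rho)+\mathsf h\beta^\vee,\qquad\text{and}\qquad e^{\mathsf h w\beta^\vee}(x)=1\ \text{ for all }w\in W_0.
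$$
So $\phi\circ s_a=-\phi$, and therefore $\phi\circ\pi_a=0$.

By our assumption on $\mu$, there is a reduced expression $t_{w_0\mu}=s_{a_1}\cdots s_{a_r}t_{\lambda_0}$ with $\lambda_0\in\Lambda_0$. The product $s_{a_1}\cdots s_{a_r}$ is a non-trivial translation, so some $a_i$ lies outside $\Delta$. Taking the first such $i$, we get from \ref{propE}
$$
f(g)=\phi(\pi_{a_1}\cdots\pi_{a_r}e^{\lambda_0})=\phi(\pi_{a_i}\cdots\pi_{a_r}e^{\lambda_0})=0.
$$
This proves the claim. So $\theta_g$ is supersingular for every lift $g\in\hG(k)$ of $c$.

Conversely, a supersingular $\theta$ is determined by its values on the elements $\delta(z_\lambda)=e^\lambda$ with $\lambda\in\Lambda_0$, which are one-dimensional characters of $\hG$. The lifts of $c$ form a coset of $\hT(k)$, and $\hT(k)\to\Hom(\Lambda_0,k^\times)$ is surjective. Hence $\theta=\theta_g$ for some lift $g$.
\end{proof}

The affine antisymmetry used in this proof is familiar from Kostant's computation of character values at the Coxeter class, cf.\ \cite{Pr14}, and from the study of quantum dimensions of Kirillov-Reshetikhin modules, cf.\ \cite{Gl13}.

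\section{The case of an arbitrary component}\label{secTw}

In this section $R$ is an $R_0$-algebra.

\subsection{Extremal weights}

\begin{Pt}\label{Vnu}
Let $\nu\in X^*(\bfT)$ be dominant, and let $\gamma$ be the orbit of $\nu|_\bbT$. Every $\chi\in\bbT^\vee$ is the restriction of some dominant $\nu$, and even of a regular one, because $\bbT^\vee=X^*(\bfT)/(q-1)X^*(\bfT)$.

The character $\nu$ extends to the Levi subgroup $\mathbf L\supset\bfT$ whose coroots are those orthogonal to $\nu$. Let $V$ be the representation of $W_0^{(1)}$ over $R$ induced from the character $\nu$ of $W_0^{(1)}\cap\mathbf L(\bbF_q)$. We view it as a representation of $W^{(1)}$ on which $\Lambda$ acts trivially. It is a sum of lines
$$
V=\bigoplus_{x\in W_0\nu}V_x,
$$
and $\bbT$ acts on $V_x$ through $x$. It has the following two properties.
\begin{enumerate}
\item[(V1)] $wV_x=V_{\bar wx}$ for all $w\in W^{(1)}$.
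\item[(V2)] If $n\in S^{(1)}$ lifts $s_a$ and $\lan x,a^\vee\ran=0$, then $c_n=(q-1)n$ on $V_x$.
\end{enumerate}
The first one is clear. By \eqref{cn}, it suffices to check the second one for $n=n_a$. Then $c_n$ acts on $V_x$ by $q-1$. The element $n$ acts trivially, because $n_{\bar a}$ lies in the derived group of the Levi subgroup attached to $x$.

For $a\in\Delta_{\aff}$, let $p_a$ be the projector of $V$ which is the identity on $V_x$ if $\lan x,a^\vee\ran<0$, and zero on $V_x$ otherwise. Finally, a choice of bases of the lines $V_x$ gives an identification
$$
\cK_R\otimes_RV=K^{\hG}(\hB\times W_0\nu)_R.
$$
\end{Pt}

\subsection{The twisted representation $\sA^\nu$}

For $w\in W^{(1)}$, we also write $T_w$ for the element of $\cH_R$ attached to the image of $w$ in $W$.

\begin{Th}\label{thmTw}
\begin{enumerate}[(i)]
\item There is a unique homomorphism of $R$-algebras $\iota:\cH^{(1)}_R\to\cH_R\otimes_R\End_R(V)$ such that $\iota(T_\omega)=T_\omega\otimes\omega$ for $\omega\in\Omega^{(1)}$ and
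\begin{equation}\label{iota}
\iota(T_n)=T_{s_a}\otimes n+1\otimes\big(c_n-(q-1)n\big)p_a
\end{equation}
for every $n\in S^{(1)}$ lifting $s_a$.
\item It satisfies $\iota(z^{(1)}_\mu)=z_\mu\otimes1$ for all $\mu\in\Lambda^+$.
\item Its composite with $\sA_R\otimes{\rm id}$ factors through an injective homomorphism
$$
\sA^\nu_R:\cH^\gamma_R\lra\End_{R(\hG)_R}\big(K^{\hG}(\hB\times W_0\nu)_R\big).
$$
\end{enumerate}
\end{Th}
\begin{proof}[Proof of (i)]
Let $\tau_n$ be the right hand side of \eqref{iota}. We check the relations listed at the end of \ref{prop}. Conjugation by $T_\omega\otimes\omega$ takes $\tau_n$ to $\tau_{\omega n\omega^{-1}}$, by \eqref{cn} and (V1). It remains to show that, if $W_\Sigma$ is finite, then $\bbT$ and the $\tau_n$ with $n\in W^{(1)}_\Sigma$ define an action of $\cH^{(1)}_{\Sigma,R}$ on the faithful module $\cH_R\otimes V$.

All these identities are defined over the domain $R_0$. So we may take $R=R_0[q^{-1}]$, and then all $T_w$ are invertible. The operators preserve the summand
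$$
M_O:=\bigoplus_{x'\in O}\cH_R\otimes V_{x'}
$$
for each $W_\Sigma$-orbit $O\subset W_0\nu$. We identify $M_O$ with an induced module.

Let $x\in O$ be the element with $\lan x,a^\vee\ran\geq0$ for all $a\in\Sigma$. Its stabilizer in $W_\Sigma$ is $W_{\Sigma'}$, where $\Sigma'=\{a\in\Sigma:\lan x,a^\vee\ran=0\}$. By (V2), the rule $T_w\mapsto T_w\otimes w$ makes $M_x:=\cH_R\otimes V_x$ a module over $\cH^{(1)}_{\Sigma',R}$. Let $Y\subset W_\Sigma^{(1)}$ be the set of lifts of the minimal representatives of $W_\Sigma/W_{\Sigma'}$. The map
$$
\Psi:\cH^{(1)}_{\Sigma,R}\otimes_{\cH^{(1)}_{\Sigma',R}}M_x\lra M_O,\qquad T_y\otimes m\longmapsto(T_y\otimes y)m\quad(y\in Y,\ m\in M_x)
$$
is well defined and $\bbT$-equivariant. It is bijective because the $T_y$ are invertible. It suffices to show that $\Psi(T_nT_y\otimes m)=\tau_n\Psi(T_y\otimes m)$ when $n$ lifts $s_a$ with $a\in\Sigma$. We distinguish the three cases of Deodhar's lemma.

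\vskip5pt

If $\lan\bar yx,a^\vee\ran>0$, then $ny\in Y$ and $\ell(ny)=\ell(y)+1$. Both sides are equal to $(T_{ny}\otimes ny)m$.

\vskip5pt

If $\lan\bar yx,a^\vee\ran=0$, then $\ell(ny)=\ell(y)+1$ and $ny=yn'$, where $n'$ lifts a simple reflection of $W_{\Sigma'}$. The left hand side is $(T_y\otimes y)(T_{n'}\otimes n')m$, so both sides are again equal to $(T_{ny}\otimes ny)m$.

\vskip5pt

If $\lan\bar yx,a^\vee\ran<0$, then $y=ny'$ with $y'\in Y$ and $\ell(y)=\ell(y')+1$. Put $m'=(T_{y'}\otimes y')m$. By \eqref{quad}, the left hand side is
$$
q(1\otimes n^2)m'+(1\otimes c_n)(T_{s_a}\otimes n)m'.
$$
The right hand side is $(T^*_{s_a}\otimes n+1\otimes c_n)(T_{s_a}\otimes n)m'$. The two agree because $T^*_{s_a}T_{s_a}=q$.

\vskip5pt

This proves (i). The other parts are proved in the next subsection.
\end{proof}

\subsection{The action of the center, and faithfulness of $\sA^\nu$}

\begin{proof}[Proof of \ref{thmTw}(ii)]
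We may again take $R=R_0[q^{-1}]$. Let $h\in\cH_R$ and $v\in V_\nu$. Let $w\in W^{(1)}$ be such that $\bar b\in\Phi^+$ for all $b\in\Inv(w)$. Then $\lan\nu,b^\vee\ran\geq0$ for all these $b$. By \eqref{inv}, when we apply $\iota(T_w)$ to $h\otimes v$ along a reduced expression, the projector in \eqref{iota} gives zero at every step. Therefore
\begin{equation}\label{straight}
\iota(T_w)(h\otimes v)=T_wh\otimes wv.
\end{equation}
This applies to $w=t_\lambda$ with $\lambda$ dominant, and $t_\lambda$ acts trivially on $V$. By the definition of the Bernstein elements, it follows that
\begin{equation}\label{Eact}
\iota(E^{(1)}(\lambda))(h\otimes v)=E(\lambda)h\otimes v\qquad(\lambda\in\Lambda,\ v\in V_\nu).
\end{equation}
This identity then holds over $R_0$, and so over every $R$. It shows that $\iota(z_\mu^{(1)})$ and $z_\mu\otimes1$ agree on $\cH_R\otimes V_\nu$. Both operators commute with the image of $\iota$. Formula \eqref{straight} also applies to $w\in W_0^{(1)}$, so $\cH_R\otimes V_\nu$ generates $\cH_R\otimes V$ when $q$ is invertible. Hence the two operators are equal.
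\end{proof}

\begin{proof}[Proof of \ref{thmTw}(iii)]
The characters of $\bbT$ in $V$ are the elements of $\gamma$. So $\iota(\varepsilon_\gamma)=1$, and $R[\bbT]\varepsilon_\gamma$ acts faithfully on $V$. By \eqref{iota}, the element $\iota(T_w)-T_w\otimes w$ involves only the $T_y$ with $\ell(y)<\ell(w)$. With \ref{lead} this gives, for all $w\in W^{(1)}$, $\lambda\in\Lambda$ and $v\in V$,
\begin{equation}\label{lead2}
T_w\cdot(e^\lambda\otimes v)\equiv e^{w\lambda}\otimes wv\quad\text{modulo }\cK_{<d(\lambda)+\ell(w)}\otimes V.
\end{equation}
Write a non-zero element of $\cH^\gamma_R$ as $h=\sum_{y\in W}T_{\hat y}h_y$ with $h_y\in R[\bbT]\varepsilon_\gamma$. Choose $w$ of maximal length with $h_w\neq0$, and $\lambda$ as in \ref{lemsep} for the rest of the support. By \eqref{lead2},
\begin{equation}\label{coeff}
f\equiv e^\lambda\otimes v\ \text{ modulo }\cK_{<d(\lambda)}\otimes V\quad\Longrightarrow\quad\text{the coefficient of $e^{w\lambda}$ in $h\cdot f$ is }\hat wh_wv.
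\end{equation}
This coefficient is non-zero for a suitable $v\in V$.
\end{proof}

\section{Simple modules}

In this section we work over $k$, so that $\bfq=q=0$.

\subsection{Characters of the finite Hecke algebra}

\begin{Pt}
All simple $\cH^{(1)}_{0,k}$-modules have dimension one \cite[Thm.\ 6.10]{CE04}. Let $\psi$ be a character of $\cH^{(1)}_{0,k}$, and put $\chi=\psi|_\bbT$. The scalar $\chi(c_{n_\alpha})$ equals $-1$ if $\chi\circ\alpha^\vee=1$, and $0$ otherwise. So by \eqref{quad} there is a subset $J\subset\{\alpha\in\Delta:\chi\circ\alpha^\vee=1\}$ such that
$$
\psi(T_{n_\alpha})=-1\quad(\alpha\in J),\qquad\psi(T_{n_\alpha})=0\quad(\alpha\in\Delta\setminus J).
$$
Every such pair $(\chi,J)$ occurs, and we write $\psi=(\chi,J)$. The universal module
$$
\cM(\psi):=\cH^{(1)}_k\otimes_{\cH^{(1)}_{0,k}}\psi
$$
has the basis $(T_{\hat m_\lambda}\otimes1)_{\lambda\in\Lambda}$.

Choose a dominant $\nu$ with $\nu|_\bbT=\chi$ and $\lan\nu,\alpha^\vee\ran>0$ for all $\alpha\in J$. Let $V$ be as in \ref{Vnu}, and let $v_\nu$ be a basis of $V_\nu$. As in the theory of $0$-Hecke algebras \cite{N79}, we form an alternating sum
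$$
v_\psi:=\sum_{w\in W_J}(-1)^{\ell(w)}n_wv_\nu.
$$
It is non-zero, since the weights $w\nu$, $w\in W_J$, are distinct.
\end{Pt}

\begin{Lem}\label{eigen}
The algebra $\cH^{(1)}_{0,k}$ acts on $1\otimes v_\psi\in\cK_k\otimes V$ by $\psi$.
\end{Lem}
\begin{proof}
The group $W_J$ fixes $\chi$, so $\bbT$ acts by $\chi$ on each term of $v_\psi$. For $\alpha\in\Delta$ we have $\mathscr{D}_\alpha(1)=0$. Hence $T_{n_\alpha}$ acts on $1\otimes V$ by $(c_{n_\alpha}+n_\alpha)p_\alpha$.

If $\alpha\notin J$, then $w^{-1}\alpha\in\Phi^+$ for all $w\in W_J$, so $p_\alpha v_\psi=0$. If $\alpha\in J$, then $v_\psi$ is a signed sum of vectors $v-n_\alpha v$, where $v=n_wv_\nu$ with $w\in W_J$ and $w^{-1}\alpha\in\Phi^+$. Here $\lan w\nu,\alpha^\vee\ran>0$. On the $\chi$-eigenspace of $\bbT$ we have $c_{n_\alpha}=-1$ and $n_\alpha^2=1$. Therefore
$$
(c_{n_\alpha}+n_\alpha)p_\alpha(v-n_\alpha v)=-(c_{n_\alpha}+n_\alpha)n_\alpha v=-(v-n_\alpha v).
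$$
\end{proof}

\subsection{The representations $\sA_\psi$}

We can now state the main result.

\begin{Th}\label{thmMain}
For every character $\psi$ of $\cH^{(1)}_{0,k}$ there is a homomorphism of $k$-algebras
$$
\sA_\psi:\cH^{(1)}_k\lra\End_{R(\hG)_k}\big(K^{\hG}(\hB)_k\big)
$$
which extends the isomorphism $Z^\circ\simeq R(\hG)_k$, such that the following hold.
\begin{enumerate}[(i)]
\item The resulting module is isomorphic to $\cM(\psi)$.
\item Its endomorphism ring is $R(\hG)_k$. In particular, $\sA_\psi$ maps the center of $\cH^{(1)}_k$ onto $R(\hG)_k$.
\item Every simple $\cH^{(1)}_k$-module $\sigma$ is a quotient of $K^{\hG}(\hB)_\theta$, endowed with the action $\sA_\psi$. Here $\psi$ is any character of $\cH^{(1)}_{0,k}$ contained in $\sigma$, and $\theta$ is the character by which $Z^\circ$ acts on $\sigma$.
\item The module $\sigma$ is supersingular if and only if $\theta=\theta_g$ for a lift $g$ of the Coxeter element $c$.
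\end{enumerate}
\end{Th}
\begin{proof}
By \ref{eigen}, there is a homomorphism $\cM(\psi)\to\cK_k\otimes V$ which sends $1\otimes1$ to $1\otimes v_\psi$. By \eqref{lead2}, the image $f_\lambda$ of $T_{\hat m_\lambda}\otimes1$ satisfies
\begin{equation}\label{flambda}
f_\lambda\equiv e^\lambda\otimes\hat m_\lambda v_\psi\quad\text{modulo }\cK_{<d(\lambda)}\otimes V.
\end{equation}
So the homomorphism is injective, and we identify $\cM(\psi)$ with its image.

Since $k$ is infinite, there is a linear form $\varphi$ on $V$ which is non-zero on each line $V_x$ and at each point of the finite set $W_0^{(1)}v_\psi$. If we trivialize the $V_x$ by $\varphi$, then ${\rm id}\otimes\varphi$ is the direct image
$$
K^{\hG}(\hB\times W_0\nu)_k\lra K^{\hG}(\hB)_k.
$$
By \eqref{flambda}, its restriction to $\cM(\psi)$ is triangular with non-zero diagonal entries, hence bijective. We define $\sA_\psi$ by means of this bijection. The direct image is $R(\hG)_k$-linear, so $z_\mu^{(1)}$ acts by $\delta(z_\mu)$, according to \ref{thmTw}(ii). These central operators span $R(\hG)_k$, so the whole action is $R(\hG)_k$-linear. This gives $\sA_\psi$ and (i).

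\vskip5pt

For (ii), we must show that every $\psi$-eigenvector $f\in\cM(\psi)$ lies in $R(\hG)_k\otimes v_\psi$. Let $f=\sum u_\lambda f_\lambda\neq0$, and let $r$ be the largest value of $d$ on the support of $(u_\lambda)$. Consider $\lambda$ in this support with $d(\lambda)=r$, and suppose that $\alpha(\lambda)>0$ for some $\alpha\in\Delta$. Then $d(s_\alpha\lambda)=r+1$, and by \eqref{lead2} the coefficient of $e^{s_\alpha\lambda}$ in $T_{n_\alpha}f$ is $u_\lambda n_\alpha\hat m_\lambda v_\psi\neq0$. This contradicts $T_{n_\alpha}f\in kf$.

So each such $\lambda$ is antidominant, and we may take $\hat m_\lambda=t_\lambda$. By \eqref{leadz} and \eqref{flambda}, $f_\lambda$ is then congruent modulo $\cK_{<r}\otimes V$ to $\delta(z_{w_0\lambda})\otimes v_\psi$, which is a $\psi$-eigenvector in $\cM(\psi)$. We subtract the corresponding multiples of these eigenvectors from $f$ and conclude by induction on $r$.

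\vskip5pt

Let $\sigma$ be simple. As $\cH^{(1)}_{0,k}$ has finite dimension, $\sigma$ contains a simple module over it, which is a character $\psi$. For any such $\psi$, the module $\sigma$ is a quotient of $\cM(\psi)\simeq\cK_k$. In particular it is finite over $Z^\circ$. By Nakayama's lemma, $\mathfrak m\sigma\neq\sigma$ for some maximal ideal $\mathfrak m=\ker\theta$ of $Z^\circ$, and then $\mathfrak m\sigma=0$. This proves (iii), and (iv) follows from \ref{thmCox}.
\end{proof}

\begin{Rem}
The operators $\sA_\psi(h)$ depend on $\nu$ and $\varphi$, but by (i) the representation is independent of these choices up to $R(\hG)_k$-linear isomorphism. For $\psi=(1,\emptyset)$ and $\nu=0$ it is the representation $\sA_k$ of \ref{thmIw}.
\end{Rem}

\subsection{The faithful representation $\sA^\gamma$}

Let $\gamma\in\bbT^\vee/W_0$, viewed as a finite variety with trivial $\hG$-action. As in \cite{PS19}, put $\hB^\gamma:=\hB\times\gamma$. The sum of the $\sA_{(\chi,\emptyset)}$, $\chi\in\gamma$, is a representation
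$$
\sA^\gamma:\cH^\gamma_k\lra\End_{K^{\hG}(\gamma)_k}\big(K^{\hG}(\hB^\gamma)_k\big),\qquad\text{where }K^{\hG}(\gamma)_k=\prod_{\chi\in\gamma}R(\hG)_k.
$$
We need a standard fact.

\begin{Lem}\label{AR}
Let $Z$ be a commutative $k$-algebra of finite type, $H$ a $Z$-algebra, and $M$ a faithful $H$-module which is finite over $Z$. Then every simple $H$-module $\sigma$ is a subquotient of $M/\mathfrak mM$, for some maximal ideal $\mathfrak m$ of $Z$.
\end{Lem}
\begin{proof}
Evaluation at generators of $M$ over $Z$ embeds the $H$-module $H$ into some $M^r$. So $H$ and $\sigma$ are finite over $Z$, and $\sigma$ is killed by a maximal ideal $\mathfrak m$. By the Artin-Rees lemma, $H\cap\mathfrak m^jM^r\subset\mathfrak mH$ for large $j$. Since $\sigma$ is a quotient of $H/\mathfrak mH$, it is a composition factor of $M/\mathfrak m^jM$. Each $\mathfrak m^iM/\mathfrak m^{i+1}M$ is a quotient of a finite sum of copies of $M/\mathfrak mM$, and the lemma follows.
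\end{proof}

\begin{Th}\label{thmGamma}
\begin{enumerate}[(i)]
\item The representation $\sA^\gamma$ is faithful, and every simple $\cH^\gamma_k$-module is a subquotient of some $K^{\hG}(\hB^\gamma)_\theta$.
\item It identifies $K^{\hG}(\gamma)_k$ with the normalization of the center of $\cH_k^\gamma$.
\item Its rank over $Z^\circ$ is $|\gamma||W_0|$. No faithful $\cH_k^\gamma$-module which is finite over $Z^\circ$ has smaller rank.
\end{enumerate}
\end{Th}
\begin{proof}
Let $h\neq0$, $w$ and $\lambda$ be as in the proof of \ref{thmTw}(iii). Choose $\chi\in\gamma$ such that the character $\bar m_\lambda\chi$ does not vanish on $h_w$. By \eqref{coeff} and \eqref{flambda}, $h\cdot f_\lambda\neq0$ in $\cM(\chi,\emptyset)$. So $\sA^\gamma$ is faithful, and the rest of (i) follows from \ref{AR}.

By (i) and \ref{thmMain}(ii), the center $Z$ of $\cH^\gamma_k$ embeds into $B:=K^{\hG}(\gamma)_k$. It contains the diagonal copy of $R(\hG)_k$, so the normal ring $B$ is finite over $Z$. Let $\mu\in\Lambda^+$ be regular. For $\chi\in\gamma$, the element
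$$
\sum_{w\in W_0}E^{(1)}(ww_0\mu)\,\varepsilon_{w\chi}
$$
is central, by \ref{bern}. By \eqref{Eact} and \ref{propE}, it acts on the generator $1\otimes v_\nu$ of $\cM(\chi',\emptyset)$ by $\delta(z_\mu)$ if $\chi'=\chi$, and by $0$ otherwise. Hence $\delta(z_\mu)B\subset Z$. So $Z$ and $B$ have the same total ring of fractions, which proves (ii).

The first assertion of (iii) is clear. Let $Q$ be the fraction field of $Z^\circ$. By (i), $\cH^\gamma_k$ is torsion-free over $Z^\circ$. By \eqref{product}, the $|\gamma||W_0|$ elements
$$
E^{(1)}(w\mu)\,\varepsilon_\chi\,/\,z_\mu^{(1)}\qquad(w\in W_0,\ \chi\in\gamma)
$$
are therefore non-zero orthogonal idempotents of $\cH^\gamma_k\otimes_{Z^\circ}Q$. If $M$ is faithful and finite over $Z^\circ$, then $\cH_k^\gamma$ embeds into some $M^r$. So $M\otimes_{Z^\circ} Q$ is faithful over $\cH^\gamma_k\otimes_{Z^\circ}Q$, and its dimension is at least $|\gamma||W_0|$.
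\end{proof}

\subsection{Supersingular modules}

\begin{Pt}
Fix $\chi\in\bbT^\vee$ and a supersingular character $\theta$ of $Z^\circ$. For $u\in W_0$, let $\kappa_u$ be the character of $\cH^{(1)}_{\aff,k}$ which restricts to $u\chi$ on $\bbT$ and satisfies, for $a\in\Delta_{\aff}$,
$$
\kappa_u(T_{n_a})=\begin{cases}-1&\text{if }(u\chi)\circ a^\vee=1\text{ and }u^{-1}\bar a\notin\Phi^+,\\ 0&\text{otherwise.}\end{cases}
$$
The group $\Lambda_0$ is central in $W^{(1)}$, and $k[\Lambda_0]\subset Z^\circ$. The module
$$
\sigma(\kappa_u,\theta):=\big(\cH^{(1)}_k\otimes_{\cH^{(1)}_{\aff,k}}\kappa_u\big)\otimes_{k[\Lambda_0],\theta}k
$$
has dimension $|\bar\Omega|$, where $\bar\Omega\simeq\Omega/\Lambda_0$ is the image of $\Omega$ in $W_0$.

Let $P$ be the set of elements of $W^0$ which are not of the form $wt_\lambda$ with $w\in W^0$ and $\lambda\notin\Lambda_0$ antidominant. It is stable under left multiplication by $\Omega$.
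\end{Pt}

\begin{Prop}\label{propSS}
The set $\Omega\backslash P$ is finite. Under the action $\sA_{(\chi,\emptyset)}$, the module $K^{\hG}(\hB)_\theta$ has a filtration whose successive quotients are the $\sigma(\kappa_{\bar w},\theta)$, where $w$ runs through representatives of $\Omega\backslash P$. If the derived group of $\hG$ is simply connected, then $w\mapsto\bar w$ induces a bijection $\Omega\backslash P\to\bar\Omega\backslash W_0$.
\end{Prop}
\begin{proof}
The module $\cM:=\cM(\chi,\emptyset)$ has the basis $b_w:=T^*_{\hat w}\otimes1$, $w\in W^0$. The group $\bbT$ acts on $b_w$ by $\bar w\chi$, and $T_{\hat\omega}b_w\in k^\times b_{\omega w}$ for $\omega\in\Omega$. By \eqref{Eact} and \ref{propE}, $z^{(1)}_\mu\otimes1=T^*_{w_0\mu}\otimes1$. With \ref{lemd}(iv), this gives
$$
z_\mu^{(1)}b_w\in k^\times b_{wt_{w_0\mu}}.
$$
So the $b_w$ with $w\in P$ give a basis of $\cM/\fJ\cM$.

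Let $w\in W^0$, $a\in\Delta_{\aff}$ and $n=n_a$. Write $w^{-1}a=\beta+m$, so that $\beta=\bar w^{-1}\bar a$ and $m=a(w(0))$. This affine root is positive on the alcove $w^{-1}C$, which lies in the dominant chamber, and it vanishes on one of its walls. It follows that $m>0$ if and only if $\beta\notin\Phi^+$, and that $\beta\in\Delta$ if $m=0$. We compute $T_nb_w$.
\begin{itemize}
\item If $m>0$, then $s_aw\in W^0$ has length $\ell(w)+1$, and $T_nb_w-c_nb_w=T_n^*b_w\in k^\times b_{s_aw}$.
\item If $m=0$, then $n\hat w=\hat wn'$ for a lift $n'$ of $s_\beta$, and the lengths add. So $T_n^*T^*_{\hat w}=T^*_{\hat w}T^*_{n'}$. By \eqref{cn} we get $T_nT^*_{\hat w}=T^*_{\hat w}T_{n'}$, whence $T_nb_w=0$.
\item If $m<0$, then $\ell(s_aw)<\ell(w)$. So $b_w\in T_n^*\cM$, and $T_nb_w=0$.
\end{itemize}
Hence, for each $r$, the $b_w$ with $\ell(w)\geq r$ span a submodule. In the associated graded module, $\cH^{(1)}_{\aff,k}$ acts on $b_w$ by $\kappa_{\bar w}$. The graded module of $\cM/\fJ\cM$ is therefore
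$$
\bigoplus_{w\in\Omega\backslash P}\cH^{(1)}_k\otimes_{\cH^{(1)}_{\aff,k}}\kappa_{\bar w}.
$$
The sum is finite, because $\cM/\fJ\cM$ is finite over $k[\Lambda_0]$. Each summand is free over $k[\Lambda_0]$, so reduction along $\theta$ gives the required filtration.

Finally, suppose that the derived group of $\hG$ is simply connected, that is, the simple roots define a surjection $\Lambda\to\bbZ^\Delta$. Then $w\in P$ if and only if $0<\alpha<1$ on $w^{-1}C$ for all $\alpha\in\Delta$. For $u\in W_0$, the elements $\lambda\in\Lambda$ for which $u^{-1}C+\lambda$ satisfies these inequalities form a single coset of $\Lambda_0$. So $\Lambda_0\backslash P\to W_0$ is bijective, and the last assertion follows.
\end{proof}

\begin{Rem}
In \ref{thmMain}(iii), the passage to a quotient cannot be avoided in higher rank. Indeed, $\dim K^{\hG}(\hB)_\theta\geq|W_0|$, while by \ref{thmGamma}(i) and \ref{propSS} a simple supersingular module has dimension at most $|\bar\Omega|$. The abelian group $\bar\Omega$ is smaller than $W_0$ as soon as $\Phi$ has a component of rank at least $2$.
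\end{Rem}

\begin{Ex}
Let $\bfG=GL_n$ and $\mu_i=(1^i,0^{n-i})$. The element $\delta(z_{\mu_i})$ is supported on $\mu_i+\bbZ\Phi^\vee$, and $\mu_i$ is the shortest dominant element of this coset. So $\delta(z_{\mu_i})=\sym_{\mu_i}$ is the $i$-th elementary symmetric function $\xi_i$. Hence $\theta_g$ is supersingular if and only if the characteristic polynomial of $g$ has the form $X^n-b$. This is the case when $g$ is the image of a Frobenius lift in an irreducible $n$-dimensional representation of ${\rm Gal}(\overline F/F)$ over $k$, since such a representation is induced from a character of the unramified extension of degree $n$.

By \ref{propSS}, a supersingular reduction of $\sA_{(\chi,\emptyset)}$ is a successive extension of $(n-1)!$ modules $\sigma(\kappa_u,\theta)$ of dimension $n$.

For $n=2$ all central reductions have dimension $2$, so every simple module of dimension $2$ is isomorphic to one of them. This includes the regular components and the prime $2$. Explicitly, let $\chi$ be regular, let $\dot s$ be the non-trivial permutation matrix, and put $S=T_{\dot s}$ and $U=T_{t_{(1,0)}\dot s}$. In the $R(\hG)_k$-basis $\{1\otimes v_\nu,\ e^{(1,0)}\otimes\dot sv_\nu\}$ of $\cM(\chi,\emptyset)$, Theorem \ref{thmTw} gives
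$$
S=\begin{pmatrix}0&\xi_1\\0&0\end{pmatrix},\qquad U=\begin{pmatrix}0&\xi_2\\1&0\end{pmatrix}.
$$
\end{Ex}

\section{Non-split groups}\label{secNS}

\begin{PtS}
Let now $\bfG$ be any connected reductive group over $F$. We recall the structure theory of \cite{V16}. Let $\mathbf S$ be a maximal split torus, with centralizer $\mathbf Z$ and normalizer $\mathbf N$. Let $Z_0$ be the parahoric subgroup of $\mathbf Z(F)$ and $Z_1$ its pro-$p$ Sylow subgroup. Put
$$
\bbT=Z_0/Z_1,\qquad\Lambda^{(1)}=\mathbf Z(F)/Z_1,\qquad W^{(1)}=\mathbf N(F)/Z_1,\qquad W_0=\mathbf N(F)/\mathbf Z(F).
$$
The group $\mathbf Z(F)/Z_0$ is abelian and finitely generated. Let $\Lambda$ be its quotient by the torsion subgroup. A special vertex of the base alcove gives $\mathbf N(F)/Z_0=(\mathbf Z(F)/Z_0)\rtimes W_0$. This group has the normal subgroup $W_{\aff}=\bbZ\Phi^\vee\rtimes W_0$, for a reduced root system $\Phi$ which takes integer values on $\Lambda$. For $\lambda\in\Lambda$, the commutator $s_\alpha(\lambda)-\lambda$ lies in $\bbZ\Phi^\vee$, so it equals $-\alpha(\lambda)\alpha^\vee$. Thus $\Lambda$, $\Phi^\vee$ and $\Phi$ form a root datum.

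Let $\hG_{\rm rel}$ be the reductive group over $k$ with character lattice $\Lambda$ and roots $\Phi^\vee$, and let $\hB_{\rm rel}$ be its flag variety. Section \ref{secIw} applies to this root datum. The group $W=\Lambda\rtimes W_0$ is the quotient of $W^{(1)}$ by a finite subgroup $\Gamma$ of elements of length zero.

The map $\lambda\mapsto\lambda(\varpi^{-1})$ identifies $\Lambda_S:=X_*(\mathbf S)$ with a normal subgroup of finite index of $W^{(1)}$, which is central in $\Lambda^{(1)}$. It embeds into $\Lambda$ with finite index. Let $X$ be the finite set $W^{(1)}/\Lambda_S$.
\end{PtS}

\begin{PtS}
Let $S^{(1)}$ and $W^{(1)}_\Sigma$ be the inverse images of the set of simple reflections and of $W_\Sigma\subset W_{\aff}$ under $W^{(1)}\to\mathbf N(F)/Z_0$. By \cite{V16}, there are elements $c_n\in k[\bbT]$ satisfying \eqref{cn}, and a $k[\bfq]$-algebra with basis $(T_w)_{w\in W^{(1)}}$, defined by the braid relations and by $T_n^2=\bfq n^2+c_nT_n$, whose fibre at $\bfq=0$ is the pro-$p$ Iwahori-Hecke algebra $\cH^{(1)}_k$.

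This algebra contains Bernstein elements $E^{(1)}(\lambda)$, $\lambda\in\Lambda^{(1)}$. They satisfy \eqref{product}, written multiplicatively, and for $\lambda\in\Lambda_S$ they are given by the formula of \ref{bern}. Their sums over the $W^{(1)}$-conjugacy classes in $\Lambda^{(1)}$ are central \cite{V14}. Among these sums are the $z_\mu^{(1)}$ with $\mu\in\Lambda_S^+:=\Lambda_S\cap\Lambda^+$. A simple $\cH_k^{(1)}$-module is supersingular if it is killed by all the class sums of positive length, cf.\ \cite{V17}.
\end{PtS}

\begin{ThS}\label{thmNS}
There is an injective homomorphism of $k$-algebras
$$
\cH^{(1)}_k\lra\End_{R(\hG_{\rm rel})_k}\big(K^{\hG_{\rm rel}}(\hB_{\rm rel}\times X)_k\big)
$$
which sends $z^{(1)}_\mu$ to $\delta(z_\mu)$ for all $\mu\in\Lambda_S^+$. Every simple $\cH^{(1)}_k$-module is a subquotient of a central reduction $K^{\hG_{\rm rel}}(\hB_{\rm rel}\times X)_\theta$. A simple subquotient of this reduction is supersingular if and only if $\theta=\theta_g$ for a lift $g\in\hG_{\rm rel}(k)$ of the Coxeter element $c$.
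\end{ThS}
\begin{proof}
Let $V$ be the permutation representation of $W^{(1)}$ on $X$, over $k[\bfq]$. Choose $\nu\in\Hom(\Lambda,\bbZ)$ dominant and regular. For $x\in W_0\nu$, let $V_x$ be spanned by the classes of the $w$ with $\bar w\nu=x$. Then (V1) holds, (V2) is an empty condition, and $\Lambda_S$ acts trivially.

The proof of \ref{thmTw}(i) uses only (V1), (V2), \eqref{cn} and the relations of the two algebras. So it applies with $k[\bfq]$ and $\bfq$ in place of $R_0$ and $q$. The proof of \ref{thmTw}(ii) applies to $\mu\in\Lambda^+_S$. Setting $\bfq=0$, we obtain a representation of $\cH_k^{(1)}$ on $M:=\cK_k\otimes k[X]$, in which $z_\mu^{(1)}$ acts by $\delta(z_\mu)$. Since $\Gamma\cap\Lambda_S=1$, the algebra $k[\Gamma]$ acts faithfully on $k[X]$. Hence \eqref{coeff}, now with $h_y\in k[\Gamma]$, shows that $M$ is faithful.

The ring $B:=R(\hG_{\rm rel})_k\simeq k[\Lambda^+]$ is finite over the central subalgebra $Z\simeq k[\Lambda^+_S]$ spanned by the $z_\mu^{(1)}$. By \ref{AR}, every simple module is a subquotient of $M/\mathfrak mM$ for a maximal ideal $\mathfrak m$ of $Z$. A composition series of the $B$-module $B/\mathfrak mB$ induces a filtration of $M/\mathfrak mM$ whose graded pieces are quotients of central reductions $M_\theta$. This gives the second assertion.

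Let $\sigma$ be a simple subquotient of $M_\theta$. Every element of $\Lambda^+$ has a positive multiple in $\Lambda_S^+$. So, by \ref{thmCox}, $\theta$ comes from a lift of $c$ if and only if $\sigma$ is killed by the $z^{(1)}_\mu$ with $\mu\in\Lambda_S^+$ and $\ell(\mu)>0$. This condition holds if $\sigma$ is supersingular.

Conversely, suppose that it holds. For such $\mu$ and for $\lambda\in W_0\mu$, the element $E^{(1)}(\lambda)^2=z_\mu^{(1)}E^{(1)}(\lambda)$ kills $\sigma$. Every element of $\Lambda^{(1)}$ has a power in $\Lambda_S$, so all $E^{(1)}(\lambda)$ with $\lambda\in\Lambda^{(1)}$ of positive length are nilpotent on $\sigma$. Together with $0$, these operators are closed under multiplication, by \eqref{product}. By Levitzki's theorem they are strictly triangular in a common basis. So each class sum of positive length is nilpotent on $\sigma$. Being central, it acts by zero.
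\end{proof}

\end{document}
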